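# A short proof that unknotting tunnels of generic Dehn fillings are geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Futer and Purcell proved that an unknotting tunnel created by generic Dehn filling of a two-cusped hyperbolic 3-manifold is isotopic to a geodesic. We give a short proof, using the qualitative form of Thurston's Dehn surgery theorem and the convexity of a tube. The same coordinates give short proofs of their theorems on the length and the canonicity of the tunnel, and sharpen the length estimate to an asymptotic formula.

## 1. Introduction

An *unknotting tunnel* of a cusped 3-manifold is an arc from cusp to cusp whose exterior is a genus two handlebody. Isotopies and homotopies of such arcs may move their ends within the cusps.

Throughout, $X$ is an orientable finite-volume hyperbolic 3-manifold with two cusps $K$ and $T$, and $\sigma$ is an unknotting tunnel of $X$. Given a slope $\mu$ on $T$, let $X(\mu)$ be the Dehn filling. Let $\lambda$ be a shortest *longitude*, that is, a shortest slope meeting $\mu$ once. The *associated tunnel* $\tau\subset X(\mu)$ runs along $\sigma$, once around $\lambda$, and back along $\sigma$. Section 2 gives the precise definition.

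The lengths $\ell(\mu)$ and $\ell(\lambda)$ are measured on the maximal horocusp about $T$. Following [CFP], a statement holds for *generic* $\mu$ if it holds whenever both lengths are sufficiently large.

The length of an arc relative to given horocusps is the signed distance between the horoballs at the two ends of a lift. We measure $\ell(\tau)$ relative to the maximal horocusp of $X(\mu)$. We measure $\ell(\sigma)$ relative to the two individually maximal horocusps of $X$, which may overlap.

**Theorem A.** *For generic $\mu$, the tunnel $\tau$ is isotopic to a geodesic of $X(\mu)$.*

**Theorem B.** *Put $\theta=\pi\ell(\lambda)/\ell(\mu)$. As $\ell(\mu)\to\infty$,*
$$\ell(\tau)=2\ln\ell(\lambda)+2\ell(\sigma)+2\ln\frac{\sin\theta}{\theta}+o(1).$$
*In particular, for all but finitely many $\mu$,*
$$2\ln\ell(\lambda)-3.7<\ell(\tau)<2\ln\ell(\lambda)+2.8 .$$

**Theorem C.** *Let $\mu$ be generic.*

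1. *If $\sigma$ is the unique shortest geodesic from $K$ to $T$, then $\tau$ is isotopic to an edge of the canonical (Epstein–Penner) decomposition of $X(\mu)$.*
2. *If some geodesic from $K$ to $T$ is shorter than $\sigma$, then $\tau$ is not homotopic to such an edge.*

All thresholds depend only on $X$.

### Previous results

Adams [Ad] proved that tunnels of two-cusped manifolds are isotopic to geodesics, and asked whether this holds with one cusp. Adams and Reid [AR] proved it for the upper and lower tunnels of two-bridge knots. The general case is still described as a conjecture in [El].

Theorem A is due to Cooper, Futer and Purcell [CFP, Theorem 1.3]. They proved the inequalities of Theorem B with constants $-6$ and $5$ [CFP, Theorem 1.4], and remarked that their method gives $-2\ln 2\pi$ and $2\ln 4$ in the limit. They proved Theorem C when $X$ has a unique shortest geodesic between its cusps [CFP, Theorem 1.6]. I know of no other proofs of these results.

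Their proof of Theorem A rests on the bilipschitz drilling theorem of Hodgson–Kerckhoff and Brock–Bromberg. It first establishes the length theorem through a chain of numerical estimates. It then builds embedded collars, excludes knotting by a van Kampen argument, shows that a certain geodesic triangle is embedded, and slides the tunnel across that triangle. Their canonicity theorem also uses, and extends, the Guéritaud–Schleimer description of canonical triangulations of Dehn fillings [GS].

### What is new

The proof of Theorem A given here needs none of these steps. We start from the geodesic and check that it already has the form of an associated tunnel. Its two ends converge smoothly to $\sigma$. By convexity, the rest is a single chord of the filling tube, which crosses each meridian disc at most once. The only estimate compares a chord of a circle with its arc (Lemma 2).

The proof of Theorem A is complete at the end of Section 4. Sections 5 and 6 prove Theorems B and C, without using [GS]. The asymptotic formula in Theorem B appears to be new, and Theorem C(2) drops the uniqueness hypothesis. We do not revisit the computer-assisted knot examples of [CFP].

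The picture of a geodesic following $\sigma$ into the tube comes from [CFP], as does the use of planes perpendicular to the core. No result of that paper is used.

### Results used

Besides elementary hyperbolic geometry and the Margulis lemma, we use two classical theorems. The *waist size* of a horocusp is the length of its shortest slope. By Shimizu's lemma, open horocusps of waist size $1$ are embedded and disjoint.

**Adams' theorem** [Ad, Lemma 4.6 and Theorem 4.4]. *Every unknotting tunnel of $X$ is isotopic to an embedded geodesic from $K$ to $T$. Its length relative to the horocusps of waist size $1$ is at most $\ln 4$.*

We therefore take $\sigma$ to be a geodesic. Only finitely many geodesics from $K$ to $T$ have length below a given bound. So $X$ has finitely many tunnels, and it suffices to prove the theorems for one fixed $\sigma$.

**Thurston's Dehn surgery theorem** ([Th, §§5.8, 5.11]; see also [BeP, Chapter E] and [BoP, Appendix B]). *Let $\mu_n$ be slopes on $T$ with $\ell(\mu_n)\to\infty$. For large $n$, the manifold $M_n=X(\mu_n)$ has a complete finite-volume hyperbolic metric $m_n$ in which the core $\gamma_n$ of the filling is a geodesic, and $\ell(\gamma_n)\to0$. These metrics can be chosen so that on $X=M_n\setminus\gamma_n$ they converge, smoothly on compact sets, to the complete metric $m$ of $X$.*

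## 2. The associated tunnel

Truncate the cusps of $X$ to obtain a compact manifold $X_0$ meeting $\sigma$ in a single arc $\sigma_0$. The truncated filled manifold is $X_0\cup V$, where $V$ is a solid torus.

An *eyeglass* $\beta\cup\alpha$ in $X_0\cup V$ consists of a knot $\beta$ and an arc $\alpha$ joining $\beta$ to the boundary. To *unzip* it, thicken $\alpha$ to a band with one end on the boundary and the other end on $\beta$. Then replace the latter end by the two sides of the band.

The result is a properly embedded arc. Its isotopy class depends only on that of the eyeglass, because twists in the band can be undone by rotating its end in the boundary.

The *associated tunnel* $\tau$ is obtained by unzipping $\lambda\cup\sigma_0$, where $\lambda\subset\partial V$ passes through the endpoint of $\sigma_0$. This is [CFP, Definition 2.10].

**Lemma 1.** *Fix a product structure $V=S^1\times D^2$. Let $\beta\subset V$ be a piecewise smooth knot crossing each meridian disc $\{*\}\times D^2$ exactly once. Let $\alpha$ be a properly embedded arc in $X_0$ that is isotopic to $\sigma_0$ and ends on $\beta$. Then unzipping $\beta\cup\alpha$ gives $\tau$, up to isotopy.*

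*Proof.* Let $\hat\alpha$ be $\alpha$ extended radially to the core $\gamma$ of $V$. Contracting $\beta$ radially, while lengthening $\alpha$, isotopes $\beta\cup\alpha$ to $\gamma\cup\hat\alpha$. An isotopy from $\alpha$ to $\sigma_0$ carries this to $\gamma\cup\hat\sigma_0$. So all eyeglasses as in the statement are isotopic. The eyeglass $\lambda\cup\sigma_0$ is one of them, after an isotopy that preserves $V$ and makes $\lambda$ cross each meridian once. ∎

## 3. Coordinates on the filling

Fix slopes $\mu_n$ with $\ell(\mu_n)\to\infty$, with shortest longitudes $\lambda_n$ and associated tunnels $\tau_n$. It suffices to prove Theorem B along every such sequence. For Theorems A and C, it suffices to prove the conclusions for large $n$ whenever also $\ell(\lambda_n)\to\infty$. From now on $n$ is large.

Use the upper half-space $\mathbb H^3=\{(z,t):z\in\mathbb C,\ t>0\}$. Let $\tilde\sigma$, the vertical line over $0$, be a lift of $\sigma$ with its $T$-end at $\infty$. Since $m_n\to m$, the inclusions $X\to M_n$ lift to developing maps
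$$D_n\colon \widetilde X=\mathbb H^3\longrightarrow\mathbb H^3=\widetilde M_n$$
that converge to the identity, smoothly on compact sets. Their holonomies satisfy $\rho_n(f)\to f$ for each $f\in\pi_1X$.

**The tube and the cusp.** Choose parabolics $a,b\in\pi_1X$ fixing $\infty$ and $0$ respectively. Fix a small $\epsilon>0$, less than the Margulis constant, and write $P(f)=\{x:d(x,fx)\le\epsilon\}$. Put
$$B=P(a),\qquad H=P(b),\qquad B_n=P(\rho_n(a)),\qquad H_n=P(\rho_n(b)).$$

The horoballs $B$ and $H$ cover disjoint horocusps of $X$. For small $\epsilon$, each horocusp meets $\sigma$ in a single ray. Let $X_0$ be the complement of their interiors.

The set $B_n$ is a metric neighbourhood of a lift $A_n$ of $\gamma_n$, so it is convex. The set $H_n$ is a horoball. By the Margulis lemma, they cover an embedded solid torus $V_n$ and a disjoint horocusp $C_n$ in $M_n$.

The functions $d(D_nx,D_nax)$ are $\pi_1T$-invariant and converge smoothly on compact sets to $d(x,ax)$, which has no critical points. The same holds for $b$ and $\pi_1K$. Hence the tori $\partial V_n$ and $\partial C_n$ converge smoothly to the components of $\partial X_0$. After changing $m_n$ by isotopies tending to the identity, we may assume that they equal these components. Thus
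$$M_n=C_n\cup X_0\cup V_n .$$

**Normalization.** Scale so that $B=\{t\ge1\}$, and put $o=(0,1)$. Let $S$ be the segment of $\tilde\sigma$ from $\partial H$ to $o$. It is a lift of $\sigma_0$.

Both endpoints of $A_n$ tend to $\infty$, because $\rho_n(a)\to a$. Composing $D_n$ with isometries tending to the identity, we arrange that:

- $H_n$ is centred at $0$;
- $A_n$ is the vertical line over a point $c_n$, where $c_n\to\infty$;
- $o\in\partial B_n$.

Then $B_n$ is the Euclidean cone
$$B_n=\{\,t\ge|1-z/c_n|\,\}.$$
Its stabilizer in $\pi_1M_n$ is generated by the similarity
$$g_n(z)=c_n+e^{u_n}(z-c_n),\qquad \operatorname{Re}u_n=\ell(\gamma_n)\to0,\quad|\operatorname{Im}u_n|\le\pi .$$

Put $z_n=g_n(0)=c_n(1-e^{u_n})$, and let $L_n$ be the geodesic from $0$ to $z_n$. The arc $\tau_n$ is homotopic to $\sigma_0\lambda_n\sigma_0^{-1}$, and $\lambda_n$ generates $\pi_1V_n$. So a lift of $\tau_n$ joins $H_n$ to $g_nH_n$. Therefore **$L_n$ projects to the geodesic homotopic to $\tau_n$.**

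Write $|\mu_n|$ and $|\lambda_n|$ for the lengths of these slopes on $\partial X_0$ in the metric $m$. They are a fixed multiple of $\ell(\mu_n)$ and $\ell(\lambda_n)$. Put $\theta_n=\pi|\lambda_n|/|\mu_n|$. The symbol $\sim$ means that the ratio tends to $1$.

**Lemma 2.** *We have $\theta_n\le\pi/2+o(1)$ and*
$$|z_n|\sim|\lambda_n|\,\frac{\sin\theta_n}{\theta_n}.$$
*In particular, if $\ell(\lambda_n)\to\infty$, then $g_n(0)\to\infty$ and $g_n^{-1}(0)\to\infty$.*

*Proof.* Parametrize $\partial B_n$ by $u\mapsto(c_n(1-e^u),|e^u|)$, for $u\in\mathbb C/2\pi i\mathbb Z$. The induced metric is the flat metric
$$|c_n|^2|du|^2+(d\operatorname{Re}u)^2,$$
and $g_n$ acts by $u\mapsto u+u_n$. So on $\partial V_n$ the meridian is the vector $2\pi i$, and $u_n$ is a shortest longitude. Since $m_n\to m$ uniformly on this torus,
$$|\mu_n|\sim2\pi|c_n|,\qquad|\lambda_n|\sim|c_n||u_n| .$$
Hence $\theta_n\sim|u_n|/2$ and $|z_n|/|\lambda_n|\sim|e^{u_n}-1|/|u_n|$.

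The distance from $u_n$ to the segment $[-\pi i,\pi i]$ tends to $0$. On that segment,
$$\frac{|e^u-1|}{|u|}=\frac{\sin(|u|/2)}{|u|/2}\in[2/\pi,1].$$
The formula follows by uniform continuity. For the last assertion, note that $g_n^{-1}(0)=-e^{-u_n}z_n$. ∎

## 4. Proof of Theorem A

Assume $\ell(\lambda_n)\to\infty$. We show that the projection of $L_n$ is an unzipped eyeglass of the kind in Lemma 1.

**Step 1: two rays and a chord.** The geodesics $L_n$ and $g_n^{-1}L_n$ both have an endpoint at $0$. By Lemma 2 their other endpoints tend to $\infty$, so both converge to $\tilde\sigma$. Near $o$, the cones $\partial B_n$ converge smoothly to the plane $t=1$, which $\tilde\sigma$ crosses transversely.

Hence $L_n$ and $g_n^{-1}L_n$, followed from $0$, enter $B_n$ transversely at points $x$ and $x'$ that tend to $o$. Since $B_n$ is convex,
$$L_n\cap B_n=[x,g_nx'] .$$
Thus the projection of $L_n$ consists of the projections of this chord and of the two rays $(0,x]$ and $(0,x']$.

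**Step 2: the knot.** Let $h\colon\mathbb H^3\to\mathbb R$ be orthogonal projection to $A_n$, followed by an affine parametrization of $A_n$. It extends to all ideal points other than the ends of $A_n$. Normalize it so that
$$h(0)=0,\qquad h\circ g_n=h+1 .$$
The level sets of $h$ are the geodesic planes perpendicular to $A_n$. Their intersections with $B_n$ project to the meridian discs of $V_n$.

A geodesic not contained in a plane meets it at most once. So $h$ increases strictly from $0$ to $1$ along $L_n$. In particular $h(x')<0<h(x)$.

Let $\eta$ be a shortest path from $x'$ to $x$ in the flat cylinder $\partial B_n$. It shrinks to $o$ as $n\to\infty$. On this cylinder $h$ is an affine function of $\operatorname{Re}u$, so $h$ increases strictly along $\eta$.

Thus $h$ increases strictly, by a total of $1$, along the path $\eta\cup[x,g_nx']$. This path therefore projects to a knot $\beta\subset V_n$ crossing each meridian disc exactly once.

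**Step 3: the band.** For $y\in\eta$, let $S_y$ be the part of the geodesic ray $(0,y]$ between $\partial H_n$ and $y$. These segments converge smoothly to $S$, uniformly in $y$. In particular, $S_y$ reaches $B_n$ transversely from outside. By convexity a geodesic enters $B_n$ only once, so distinct points $y$ lie on distinct geodesics from $0$. The segments $S_y$ are therefore disjoint, and sweep out an embedded band in $\mathbb H^3$.

Since $\sigma$ is embedded, the covering map $\mathbb H^3\to X$ embeds a compact neighbourhood $U$ of $S$. Because $D_n\to\mathrm{id}$, the covering maps $\mathbb H^3\to M_n$ send $U$ into $X$ and converge smoothly on $U$ to this embedding. So they also embed $U$ for large $n$. Our band lies in $U$, and hence projects to an embedded band $Q$.

The projections of the segments $S_y$ have their endpoints on $\partial X_0$. They are $C^1$-close to $\sigma_0$, which is perpendicular to $\partial X_0$. Hence they are properly embedded in $X_0$ and isotopic there to $\sigma_0$. In particular, $Q$ meets $V_n$, and so $\beta$, exactly in the projection of $\eta$.

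**Conclusion.** The sides of $Q$ are the projections of $S_x$ and $S_{x'}$. By Step 1, the projection of $L_n$ is exactly the arc obtained by unzipping $\beta$ along $Q$, extended by two vertical rays in $C_n$. It is therefore embedded, and by Lemma 1 it is isotopic to $\tau_n$. ∎

## 5. Proof of Theorem B

Since $m$ is complete and $m_n\to m$ on compact sets, we have the following fact.

> $(*)$ For large $n$, paths in $M_n$ that start in $X_0$ and have $m_n$-length below a fixed bound stay in a fixed compact subset of $X$. Their lengths in $m_n$ and in $m$ differ by $o(1)$, uniformly.

**The maximal cusp.** Let $2r_n$ be the least distance between distinct $\pi_1M_n$-translates of $H_n$. Let $2r$ be the least distance between distinct $\pi_1X$-translates of $H$. The maximal horocusps about $K$ are obtained by expanding by $r_n$ and $r$ respectively. We claim that $r_n\to r$.

If $d(H,fH)=2r$, then $d(H_n,\rho_n(f)H_n)\to2r$. So $r_n\le r+o(1)$. Conversely, by $(*)$, a segment realizing $2r_n$ projects to a path in $X$ of $m$-length $2r_n+o(1)$. This path is not homotopic into the cusp rel endpoints in $M_n$, hence not in $X$. So $r\le r_n+o(1)$.

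**The formula.** Let $s$ be the length of $S$. The Euclidean diameter $\Delta_n$ of $H_n$ tends to that of $H$, which is $e^{-s}$. The horoball $g_nH_n$ has centre $z_n$ and diameter $|e^{u_n}|\Delta_n$. Therefore
$$\ell(\tau_n)=d(H_n,g_nH_n)-2r_n=\ln\frac{|z_n|^2}{|e^{u_n}|\Delta_n^2}-2r_n=2\ln|z_n|+2(s-r)+o(1).$$

Expanding the horocusp about $T$ increases the logarithm of a slope's length by the same amount as it shortens $\sigma$. Hence
$$\ln|\lambda_n|+s-r=\ln\ell(\lambda_n)+\ell(\sigma).$$
Lemma 2 now gives the formula.

**The constants.** We check that $|\ell(\sigma)|\le\ln4$, by an argument like that of [CFP, §3.1]. Let $\ell_1\le\ln4$ be the length of $\sigma$ relative to the horocusps of waist size $1$. These become individually maximal after expanding by distances $d_K,d_T\ge0$, so
$$\ell(\sigma)=\ell_1-d_K-d_T .$$

Rescale so that the shortest translation fixing $\infty$ has Euclidean length $1$. The maximal $K$-horoball at $0$ then has diameter $e^{d_K-\ell_1}$. It does not overlap its translates, so $d_K\le\ell_1$. Symmetrically, $d_T\le\ell_1$. Thus $|\ell(\sigma)|\le\ell_1\le\ln4$.

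Since $\theta_n\le\pi/2+o(1)$, the formula gives
$$-2\ln2\pi-o(1)\le\ell(\tau_n)-2\ln\ell(\lambda_n)\le2\ln4+o(1).$$
Finally, $2\ln2\pi<3.7$ and $2\ln4<2.8$. ∎

## 6. Proof of Theorem C

Call the lifts of $C_n$ *cusp horoballs*. The *Voronoi cell* of a cusp horoball is the set of points at least as close to it, in signed distance, as to any other. The canonical decomposition is dual to the decomposition into Voronoi cells [EP]. So $L_n$ covers a canonical edge if and only if some point of $\mathbb H^3$ has exactly $H_n$ and $g_nH_n$ as its nearest cusp horoballs.

**(1)** Suppose $\sigma$ is the unique shortest geodesic from $K$ to $T$. Then there is $\delta>0$ with the following property. Every path in $X$ that joins the two tori of $\partial X_0$ and has $m$-length less than $s+2\delta$ is homotopic to $\sigma_0$, with endpoints sliding on the tori.

Suppose a cusp horoball $H'$ lies within distance $s+\delta$ of $B_n$. By $(*)$, the shortest segment between them projects to such a path. Lifting the homotopy shows that a lift of $\sigma_0$ joins $H'$ to $B_n$. The lifts of $\sigma_0$ ending on $B_n$ are the arcs $g_n^kD_n(S)$, so $H'=g_n^kH_n$ for some $k\in\mathbb Z$.

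Let $R_n$ be the radius of the tube $V_n$. Let $y\in A_n$ be the point with $h(y)=1/2$, where $h$ is as in Section 4. The point of $A_n$ nearest to $g_n^kH_n$ has $h=k$, and
$$d(y,g_n^kH_n)=d(A_n,H_n)+\ln\cosh\big((k-\tfrac12)\,\ell(\gamma_n)\big).$$
This is least exactly for $k=0$ and $k=1$, where it is at most $R_n+s+o(1)$. Every cusp horoball not of the form $g_n^kH_n$ is at distance at least $R_n+s+\delta$ from $y$.

So the cusp horoballs nearest to $y$ are exactly $H_n$ and $g_nH_n$, and $L_n$ covers a canonical edge. By Theorem A, $\tau_n$ is isotopic to this edge.

**(2)** Suppose some geodesic from $K$ to $T$ is shorter than $\sigma$. Then some translate $fH$, with $f\in\pi_1X$, has larger Euclidean diameter than $H$. The cusp horoballs $\rho_n(f)H_n$ converge to $fH$. Their centres $w_n$ are therefore bounded, and their diameters $\Delta_n'$ satisfy $\lim\Delta_n'/\Delta_n>1$.

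The signed distance from $(z,t)$ to a horoball with centre $w$ and diameter $\Delta$ is $\ln\big((|z-w|^2+t^2)/(t\Delta)\big)$. So every point of the Voronoi cell of $H_n$ satisfies
$$\frac{\Delta_n'}{\Delta_n}\,\big(|z|^2+t^2\big)\le|z-w_n|^2+t^2 .$$
This confines the cell to a Euclidean ball about the origin, of radius $R$ independent of $n$.

Applying $g_n$, the cell of $g_nH_n$ lies in the Euclidean ball of radius $|e^{u_n}|R$ about $(z_n,0)$. When $\ell(\lambda_n)\to\infty$, Lemma 2 gives $z_n\to\infty$, while $|e^{u_n}|\to1$. The two cells are therefore disjoint for large $n$. So the unique geodesic homotopic to $\tau_n$ is not a canonical edge. ∎
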